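\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\motto}[2]{\begin{center}``#1''\end{center}\begin{flushright}--- #2\end{flushright}}

\title{Ramsey properties of randomly perturbed graphs: \\ all cliques and all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

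\begin{abstract}
A graph is $(H_1,\dots,H_r)$-Ramsey if each $r$-colouring of its edges has, for some $h$, a copy of $H_h$ in colour $h$. Krivelevich, Sudakov and Tetali asked how many random edges have to be added to a dense graph to make it Ramsey for a given pair of graphs. Their work, with that of Das and Treglown and of Powierski, answers this for every pair of cliques except $(K_t,K_4)$ with $t\ge5$. We settle these remaining pairs: the threshold is $n^{-1/\lambda}$, where $\lambda=(t-1)/2+m_2(K_{\ceil{t/2}},K_3)/t$.

More generally, we determine the threshold for every tuple of cliques, in any number of colours, and for every density of the initial graph. Its exponent is the solution of an explicit finite optimisation problem, which we evaluate in several ranges.

The upper bound combines two-round exposure and averaging with a supersaturated asymmetric random Ramsey theorem. The lower bound rests on proper colourings of the union of the largest cliques of a random graph.
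\end{abstract}

\maketitle

\section{Introduction}

\motto{Order and simplification are the first steps toward the mastery of a subject.}{Thomas Mann, \emph{The Magic Mountain} (1924)}

Let $r\ge2$ and let $H_1,\dots,H_r$ be graphs. A graph is \emph{$(H_1,\dots,H_r)$-Ramsey} if, however its edges are coloured with the colours $1,\dots,r$, there is some $h$ for which a copy of $H_h$ appears in colour $h$. When $r=2$ we call colour $1$ red and colour $2$ blue. This paper concerns the case where each $H_h$ is a clique. For $\bt=(t_1,\dots,t_r)$ we abbreviate $(K_{t_1},\dots,K_{t_r})$-Ramsey to \emph{$\bt$-Ramsey}, and we write $R(\bt)$ for the order of the smallest $\bt$-Ramsey complete graph.

\subsection{Ramsey properties of random graphs}

R\"odl and Ruci\'nski~\cite{rr93,rr95} located the threshold at which the binomial random graph $G(n,p)$ becomes $(H,\dots,H)$-Ramsey. Kohayakawa and Kreuter~\cite{kk} conjectured an asymmetric version, whose proof was completed by Christoph, Martinsson, Steiner and Wigderson~\cite{cmsw}. For cliques the relevant parameter is
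\[
m_2(K_t,K_s)=\frac{\binom t2}{t-2+2/(s+1)}\qquad(t\ge s\ge3),
\]
and the result in this case is older.

\begin{thm}[\cite{kss,lrv,msss,rr93,rr95}]\label{thm:random}
For $t\ge s\ge3$ there are $c,C>0$ such that, with high probability, $G(n,p)$ is not $(K_t,K_s)$-Ramsey if $p\le cn^{-1/m_2(K_t,K_s)}$, and is $(K_t,K_s)$-Ramsey if $p\ge Cn^{-1/m_2(K_t,K_s)}$.
\end{thm}

\subsection{Ramsey properties of randomly perturbed graphs}

The randomly perturbed model of Bohman, Frieze and Martin~\cite{bfm} is the union of a dense graph $G$, chosen by an adversary, with $G(n,p)$. Krivelevich, Sudakov and Tetali~\cite{kst} were the first to ask when this union is Ramsey. We use the formulation of Das and Treglown~\cite{dt}, which keeps track of the density $e(G)/\binom n2$ of $G$.

\begin{defin}
Let $0<d<1$. We write $p(n;H_1,\dots,H_r,d)=p^*(n)$ if both of the following hold.
\begin{itemize}
\item[(i)] When $p=\omega(p^*)$, for every sequence of $n$-vertex graphs $G$ of density at least $d$, with high probability $G\cup G(n,p)$ is $(H_1,\dots,H_r)$-Ramsey.
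\item[(ii)] When $p=o(p^*)$, for some such sequence, with high probability $G\cup G(n,p)$ is not $(H_1,\dots,H_r)$-Ramsey.
\end{itemize}
The threshold is $0$ if all large graphs of density at least $d$ are already $(H_1,\dots,H_r)$-Ramsey.
\end{defin}

Throughout, $k\ge2$ is the integer with
\begin{equation}\label{eq:k}
1-\frac1{k-1}<d\le1-\frac1k .
\end{equation}
By Tur\'an's theorem the threshold for being $\bt$-Ramsey is $0$ when $k\ge R(\bt)$. The main earlier results for smaller $k$ are as follows.

\begin{thm}\label{thm:known}
Let $t\ge s\ge3$ and $p^*=p(n;K_t,K_s,d)$.
\begin{itemize}
\item[(i)] \textup{\cite{kst}} If $k=2$ and $s=3$, then $p^*=n^{-2/(t-1)}$.
\item[(ii)] \textup{\cite{dt,hm}} If $s\ge2k+1$, then $p^*=n^{-1/m_2(K_t,K_{\ceil{s/k}})}$.
\item[(iii)] \textup{\cite{dt}} If $k+2\le s\le2k$, then $n^{-2t/(t(t-1)+\ceil{t/a})}\le p^*\le n^{-2/t}$, where $a$ is the least integer with $R(a+1,s-k)>k$.
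\item[(iv)] \textup{\cite{dt,pow}} If $k=2$ and $s=t=4$, then $p^*=n^{-1/2}$.
\end{itemize}
\end{thm}

Part (ii) is the main theorem of Das and Treglown, who had an $o(1)$ error in the exponent when $k\ge3$ and $s\not\equiv1\pmod k$. Heath and McGinnis~\cite{hm} removed this error, and Powierski~\cite{pow} independently obtained the case where $k=2$ and $s=t$ is odd.

For $d\le1/2$, Theorem~\ref{thm:known} leaves the pairs $(K_t,K_4)$ with $t\ge5$, which are singled out as an open problem in~\cite{dt} and again in~\cite{hm}. For larger $d$ it leaves the whole range $s\le2k$. The analogous problem for colourings of vertices is better understood. It was studied by Das, Morris and Treglown~\cite{dmt} and recently solved, with a finite optimisation formula, by Calbet, Falgas-Ravry and Hyde~\cite{cfh}.

\subsection{Our results}

Our first result completes the answer to the question of Krivelevich, Sudakov and Tetali for cliques.

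\begin{thm}\label{thm:K4}
For $t\ge5$ and $0<d\le1/2$ we have $p(n;K_t,K_4,d)=n^{-1/\lambda}$, where
\[
\lambda=\frac{t-1}2+\frac{m_2(K_{\ceil{t/2}},K_3)}t .
\]
\end{thm}

For $t=5,6,7,8$ the thresholds are $n^{-5/12}$, $n^{-6/17}$, $n^{-35/117}$ and $n^{-5/19}$. Neither bound in Theorem~\ref{thm:known}(iii) is tight for any of the pairs in Theorem~\ref{thm:K4}.

The extremal colouring explains the formula. Let $G$ be complete bipartite. In this range of $p$ there are $o(n)$ copies of $K_t$ in $G(n,p)$. In each side of $G$, choose a set $W_i$ containing one vertex from each copy, and give each copy a blue edge at that vertex. The graph induced on $W_i$ behaves like a small random graph, and below the threshold it can be coloured with no red $K_{\ceil{t/2}}$ and no blue $K_3$. All other edges inside the sides are red. Between the sides, the edges from $W_1$ to $W_2$ are red and the rest are blue. The use of a set meeting every $K_t$ comes from~\cite{dt,pow}. The gain comes from solving a second edge-Ramsey problem inside that set.

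Our main theorem says that, for all cliques and all densities, there is an optimal colouring with a similar two-level structure. To state it we need some definitions. For integers $a\ge b\ge1$, put
\[
\mu(a,b)=\mu(b,a):=\begin{cases}m_2(K_{a+1},K_{b+1})&\text{if }b\ge2,\\ (a+1)/2&\text{if }b=1.\end{cases}
\]
Then $\mu(a,a)=(a+2)/2$ for $a\ge2$, and $\mu$ is strictly increasing in each argument. A \emph{weight} is a vector $\bw=(w_1,\dots,w_r)$ of positive integers, and $\mu(\bw)$ is the value of $\mu$ at its two largest entries. We write $\be_g(a)$ for the weight with entry $a$ in colour $g$ and entry $1$ in every other colour.

\begin{defin}[Gadgets]
A \emph{gadget} is a graph with weighted vertices and $r$-coloured edges of one of the four kinds below. Each gadget has a \emph{value}. In (B) and (C), $m\ge2$ is an integer and $g$ is a colour, called the \emph{base colour}.
\begin{itemize}
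\item[(O)] A single vertex of weight $(1,\dots,1)$. The value is $1/2$.
\item[(A)] A single vertex whose weight $\bw$ has at least two entries greater than $1$. The value is $\mu(\bw)$.
\item[(B)] Two non-adjacent vertices $u$ and $x$, of weights $\be_g(m-1)$ and $\bw$, where $w_h\ge2$ for some $h\ne g$. The value is $\frac{m-1}2+\frac1m\min\{\mu(\bw),\frac m2\}$.
\item[(C)] An isolated vertex $u$ of weight $\be_g(m-1)$, together with an arbitrarily coloured clique on $m$ further vertices $x_1,\dots,x_m$, each of weight $\be_g(\ell-1)$, where $2\le\ell\le m$. The value is $\frac{m-1}2+\frac{\ell}{2m}$.
\end{itemize}
\end{defin}

A gadget describes a colouring of the random graph inside one part of a Tur\'an graph. A vertex of weight $\bw$ stands for a set of vertices in which cliques of colour $h$ have order at most $w_h$. In (B) and (C) the vertex $u$ stands for almost all of the part, and the other vertices stand for small sets that take care of the copies of $K_m$.

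An \emph{$h$-clique} is a non-empty set of vertices that are pairwise joined by edges of colour $h$. The \emph{weight} of an $h$-clique in a gadget is $w_h$ if it consists of one vertex, of weight $\bw$, and is its number of vertices otherwise.

\begin{defin}[Templates]
A \emph{$k$-template} is obtained from $k$ disjoint gadgets by adding all edges between different gadgets and colouring these edges arbitrarily. Its \emph{value} is the least value of its gadgets. The weight of an $h$-clique of the template is the sum of the weights of its non-empty intersections with the gadgets. The template is \emph{$\bt$-free} if, for each $h$, all its $h$-cliques have weight less than $t_h$. We write $\lambda_k(\bt)$ for the largest value of a $\bt$-free $k$-template.
\end{defin}

There are only finitely many $\bt$-free $k$-templates, and if $k<R(\bt)$ there is one made of gadgets of kind (O). In that case $\lambda_k(\bt)\ge1/2$ is a rational number that can be found by a finite search.

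\begin{thm}\label{thm:main}
Let $r\ge2$, $t_1,\dots,t_r\ge3$ and $0<d<1$, and let $k$ be given by~\eqref{eq:k}. If $k<R(\bt)$, then
\[
p(n;K_{t_1},\dots,K_{t_r},d)=n^{-1/\lambda_k(\bt)} .
\]
\end{thm}

Theorem~\ref{thm:K4} will follow by computing $\lambda_2(t,4)$. Our last result gives some further values.

\begin{prop}\label{prop:values}
Let $k\ge2$ and $t\ge s\ge3$.
\begin{itemize}
\item[(i)] If $s\ge2k+1$, then $\lambda_k(t,s)=m_2(K_t,K_{\ceil{s/k}})$.
\item[(ii)] If $s=k+1$, then $\lambda_k(t,s)=(t-1)/2$.
\item[(iii)] If $s\in\{5,6\}$ and $t\ge11$, then $\lambda_3(t,s)=\frac{t-1}2+\frac1t\,\mu(\ceil{t/2}-1,b^*)$, where $b^*=s-4$ for odd $t$ and $b^*=s-3$ for even $t$.
\end{itemize}
\end{prop}

Part (i) recovers Theorem~\ref{thm:known}(ii), and part (ii) extends Theorem~\ref{thm:known}(i) to every $k$. Together the three parts give the threshold explicitly for $1/2<d\le2/3$ whenever $s\ge4$ and $t\ge11$.

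\subsection{Notation and organisation of the paper}

We write $[n]=\{1,\dots,n\}$, and $v(F)$ and $e(F)$ for the numbers of vertices and edges of a graph $F$. A graph is non-empty if it has a vertex. We shorten `with high probability' to w.h.p. Proper colourings are colourings of vertices, and all other colourings are colourings of edges.

Section~\ref{sec:tools} collects our tools and Section~\ref{sec:proofs} proves the results above. Section~\ref{sec:conclusion} lists some open problems. Two lemmas on random graphs from Section~\ref{sec:tools} are proved in Appendix~\ref{sec:app}.

\section{Useful tools}\label{sec:tools}

\motto{Man is a tool-using animal.}{Thomas Carlyle, \emph{Sartor Resartus} (1834)}

\subsection{Structures in dense and sparse graphs}

The only fact we need about the dense graph is the supersaturation theorem of Erd\H os and Simonovits.

\begin{thm}[\cite{es}]\label{thm:es}
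For $k\ge2$, $d>1-1/(k-1)$ and $q\in\mathbb N$ there is $\gamma>0$ such that, for large $n$, every $n$-vertex graph of density at least $d$ has at least $\gamma n^{kq}$ labelled copies of the complete $k$-partite graph with parts of size $q$.
\end{thm}

Call a graph \emph{$m$-sparse} if $e(F)<m\,v(F)/2$ for each of its non-empty subgraphs $F$. The vertices of such a graph can be ordered so that each has at most $m-1$ earlier neighbours. In particular, the graph has a proper $m$-colouring.

\begin{lemma}\label{lem:hall}
Let $m\ge4$, let $H$ be $m$-sparse, and let $W$ be a class of a proper $m$-colouring of $H$. Then we can choose a vertex $u_K\in V(K)\setminus W$ for each copy $K$ of $K_m$ in $H$, so that the chosen vertices are distinct.
\end{lemma}

\begin{proof}
We check Hall's condition. Take $f\ge1$ copies of $K_m$, and suppose that their union $F$ has $a$ vertices in $W$ and $b$ vertices outside $W$. Each copy has exactly one vertex in $W$.

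Order $V(H)$ as above, so that a copy of $K_m$ is determined by its last vertex. Suppose $v\in V(F)\cap W$ lies in $f_v$ of our copies, and list these in order of their last vertices. Each has a vertex that is in none of its predecessors, so $v$ has degree at least $m-2+f_v$ in $F$. Moreover, every vertex of $F$ outside $W$ has at least $m-2$ neighbours in $F$ outside $W$. Since $\sum_vf_v=f$, we get
\[
(m-2)a+f+\tfrac{m-2}2\,b\le e(F)<\tfrac m2(a+b).
\]
Hence $f<b-(m/2-2)a\le b$.
\end{proof}

\subsection{Properties of random graphs}

We shall use Harris's inequality~\cite{harris}: two decreasing events are positively correlated, and an increasing and a decreasing event are negatively correlated. We also use the following standard consequence of Janson's inequality (see~\cite[Theorem 2.14]{jlr}).

\begin{thm}\label{thm:janson}
For $m\ge2$ and $\xi>0$ there is $\kappa>0$ such that, given any family of at least $\xi N^m$ copies of $K_m$ in $K_N$, the probability that $G(N,p)$ contains none of them is at most $\exp\bigl(-\kappa\min_{2\le i\le m}N^ip^{\binom i2}\bigr)$.
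\end{thm}

The next lemma drives our lower bounds. Its range of $p$ is that of Kreuter's vertex-Ramsey theorem~\cite{kreuter} for the pair $(K_m,K_\ell)$, but we need a more rigid conclusion. It is proved in Appendix~\ref{sec:sparse}.

\begin{lemma}\label{lem:sparse}
Let $2\le\ell\le m$, $y=\frac{m-1}2+\frac\ell{2m}$ and $p=o(n^{-1/y})$. Let $Z$ be the set of vertices of $\Gamma=G(n,p)$ that lie in a copy of $K_m$, and let $H$ be the union of all copies of $K_m$ and of $K_\ell$ in $\Gamma[Z]$. Then w.h.p.\ $H$ is $m$-sparse.
\end{lemma}

For the upper bounds we need monochromatic cliques that lie in many prescribed sets at once, where the sets may depend on the colouring.

\begin{defin}
An $N$-vertex graph is \emph{$(\bw,\alpha,c)$-rich} if the following holds for every $r$-colouring of its edges and every non-empty finite family $(S_\bx)_{\bx\in\mc Y}$ of sets of at least $\alpha N$ vertices. For some colour $h$ there is an $h$-clique on $w_h+1$ vertices that is contained in $S_\bx$ for at least $c|\mc Y|$ indices $\bx\in\mc Y$.
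\end{defin}

\begin{lemma}\label{lem:rich}
For every weight $\bw$ and all $\alpha,\eta\in(0,1)$ there are $C>0$ and $c\in(0,1)$ such that, if $N$ is large and $p\ge CN^{-1/\mu(\bw)}$, then $G(N,p)$ is $(\bw,\alpha,c)$-rich with probability at least $1-\eta$.
\end{lemma}

This lemma, proved in Appendix~\ref{sec:rich}, takes the place of the regularity lemma and of the robust Ramsey theorem used in~\cite{dt,hm}.

\subsection{Properties of randomly perturbed graphs}

Given a family $\mc K$ of ordered $m$-tuples of vertices, a \emph{unit} is an element of $\mc U:=[n]\times\mc K$. We view it as a tuple $(v_0,v_1,\dots,v_m)$, and call $v_j$ its $j$th \emph{entry}. A $k$-tuple of units is \emph{joined} if each entry of each of them is adjacent in $G$ to all entries of the other $k-1$.

\begin{lemma}\label{lem:units}
Let $k\ge2$, $d>1-1/(k-1)$ and $y\ge1/2$, and put $m=\floor{2y}+1$ and $z=my-\binom m2$. There is $\gamma>0$ with the following property. Let $\theta=\theta(n)\le\log n$ tend to infinity, and put $p=\theta n^{-1/y}$ and $N=\floor{\sqrt\theta\,n^{z/y}}$. If $G$ is a graph on $[n]$ of density at least $d$, then w.h.p.\ $G(n,p)$ contains a family $\mc K$ of $N$ vertex-disjoint ordered copies of $K_m$ for which at least $\gamma|\mc U|^k$ elements of $\mc U^k$ are joined.
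\end{lemma}

\begin{proof}
Note that $0\le z<y<m/2$. Put $\nu_i=n^ip^{\binom i2}$. The function $i\mapsto iy-\binom i2$ is strictly concave, and takes the values $y$ and $z$ at $1$ and $m$. Hence $\nu_m=o(\nu_i)$ for $1\le i<m$. The expected number of copies of $K_m$ is $\Theta(\nu_m)$, where $\nu_m\ge\theta n^{z/y}=\omega(N)$. The expected number of pairs of distinct intersecting copies is $O(\sum_{1\le i<m}\nu_m^2/\nu_i)=o(\nu_m)$. By the inequalities of Chebyshev and Markov, w.h.p.\ there are $N$ vertex-disjoint copies.

Condition on this event and choose a sequence $\mc K$ of $N$ disjoint ordered copies uniformly at random. By symmetry, $\mc K$ is uniformly distributed among all sequences of $N$ disjoint $m$-tuples of distinct vertices. Let $Y$ be the proportion of $\mc U^k$ that is joined, and let $\sigma$ be the probability that $k$ independent uniform elements of $[n]^{m+1}$ are joined. By Theorem~\ref{thm:es}, $\sigma\ge2\gamma$ for some constant $\gamma>0$. If we choose $\mc K$ and then $2k$ independent uniform units, their joint distribution is within total variation distance $O(1/N)$ of the uniform distribution on $([n]^{m+1})^{2k}$. Therefore $\mathbb E[Y]=\sigma+o(1)$ and $\mathbb E[Y^2]=\sigma^2+o(1)$, and w.h.p.\ $Y\ge\gamma$.
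\end{proof}

\section{Proofs}\label{sec:proofs}

\motto{Be sure of it; give me the ocular proof.}{William Shakespeare, \emph{Othello} (c.\ 1603)}

\subsection{Proof of Theorem~\ref{thm:main}}

We first turn templates into colourings, and then colourings into templates.

\subsubsection{The lower bound}

A \emph{model} of a gadget $X$ in a graph $\Gamma$ is an $r$-colouring of $\Gamma$ together with a map $f\colon V(\Gamma)\to V(X)$ such that, for every colour $h$ and every $h$-clique $K$ of $\Gamma$, the set $f(K)$ contains an $h$-clique of $X$ of weight at least $|K|$. This condition is automatic when $|K|=1$.

\begin{lemma}\label{lem:model}
If $X$ is a gadget of value $y$ and $p=o(n^{-1/y})$, then w.h.p.\ $X$ has a model in $\Gamma=G(n,p)$.
\end{lemma}

\begin{proof}
For kind (O), w.h.p.\ $\Gamma$ has no edges. For kind (A), apply Theorem~\ref{thm:random}, using only the two colours in which $\bw$ is largest.

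\medskip
\noindent\textbf{Kind (C).}
Take $Z$ and $H$ from Lemma~\ref{lem:sparse}, and let $Z_1,\dots,Z_m$ be the classes of a proper $m$-colouring of $H$. Map $Z_j$ to $x_j$, and map all vertices outside $Z$ to $u$. Give the edges of $H$ between $Z_j$ and $Z_{j'}$ the colour of $x_jx_{j'}$, and give every other edge of $\Gamma$ the base colour $g$.

Let $K$ be a monochromatic clique with $|K|\ge2$. If all its edges are in $H$, then $f$ maps it injectively onto a clique of the same colour. Otherwise $K$ has colour $g$ and $|K|\le m-1$. If $K\not\subseteq Z$, then $f(K)$ contains $u$, whose weight in colour $g$ is $m-1$. If $K\subseteq Z$, then $|K|\le\ell-1$ by the definition of $H$, and any vertex of $f(K)$ will do.

\medskip
\noindent\textbf{Kind (B).}
Put $z=\min\{\mu(\bw),m/2\}$, so that $y=\frac{m-1}2+\frac zm\le\frac m2$. Fix $h\ne g$ with $w_h\ge2$. We shall find a set $W$ and a colouring of $\Gamma$ such that
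\begin{itemize}
\item[(1)] each $g$-clique not contained in $W$ has at most $m-1$ vertices;
\item[(2)] each edge whose colour is not $g$ meets $W$;
\item[(3)] each $h'$-clique that lies in $W$, or has $h'\ne g$, has at most $w_{h'}$ vertices.
\end{itemize}
Mapping $W$ to $x$ and all other vertices to $u$ then gives a model.

\emph{Case 1: $w_h$ is the only entry of $\bw$ greater than $1$.}
Then $z=\ell/2$, where $\ell=\min\{w_h+1,m\}$. Take $Z$ and $H$ from Lemma~\ref{lem:sparse}, and let $W$ and $W'$ be two classes of a proper $m$-colouring of $H$. Give colour $h$ to all edges of $\Gamma$ with one end in $W$ and the other in $W\cup W'$, and colour $g$ to the rest. Property (2) is clear. Every copy of $K_m$ meets both $W$ and $W'$, which gives (1). No edge inside $W$ has colour $g$. An $h$-clique on more than $w_h$ vertices would lie in $W\cup W'\subseteq Z$ and have at least $\max\{\ell,3\}$ vertices. It would therefore be contained in the bipartite graph $H[W\cup W']$, which is impossible. This gives (3).

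\emph{Case 2: $\bw$ has at least two entries greater than $1$.}
If $\mu(\bw)\ge m/2$, take $W=[n]$ and colour as for kind (A). So assume that $2\le z=\mu(\bw)<m/2$, whence $m\ge5$. Let $\mc K$ be the set of all copies of $K_m$ in $\Gamma$ and let $H$ be their union. As $p=o(n^{-2/m})$, Lemma~\ref{lem:sparse} with $\ell=m$ shows that w.h.p.\ $H$ is $m$-sparse. Also $\mathbb E|\mc K|\le n^mp^{\binom m2}=o(n^{z/y})$, so w.h.p.\ $|\mc K|\le N:=\floor{n^{z/y}}$.

Condition on any outcome of $\mc K$ with these two properties, and fix a class $W$ of a proper $m$-colouring of $H$. Each $K\in\mc K$ has exactly one vertex $v_K$ in $W$, so $|W|\le N$. No edge of $H$ lies inside $W$. The conditioning says that the edges of $H$ are present and that there is no further copy of $K_m$, and the latter is a decreasing event in the pairs outside $H$. By Harris's inequality, the conditional probability that $\Gamma[W]$ is $(w_1+1,\dots,w_r+1)$-Ramsey is at most the probability that $G(N,p)$ is. Since $p=o(N^{-1/\mu(\bw)})$, this is $o(1)$ by Theorem~\ref{thm:random}. So w.h.p.\ we can colour $\Gamma[W]$ in accordance with (3).

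Choose distinct vertices $u_K\in V(K)\setminus W$ by Lemma~\ref{lem:hall}. Give the edges $u_Kv_K$ colour $h$, and give all remaining edges colour $g$. Then (1) and (2) hold. A vertex outside $W$ lies in at most one edge whose colour is not $g$, and that edge has colour $h$. As $w_h\ge2$, property (3) holds too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound)]
Take a $\bt$-free $k$-template of value $\lambda_k(\bt)$, with gadgets $X_1,\dots,X_k$, and let $p=o(n^{-1/\lambda_k(\bt)})$. Let $G$ be the Tur\'an graph with parts $V_1,\dots,V_k$, whose density is at least $1-1/k\ge d$. By Lemma~\ref{lem:model}, w.h.p.\ each $X_i$ has a model in $G(n,p)$. Restrict this model to $V_i$, and call its map $f_i$. For $i\ne i'$, give the edge between $v\in V_i$ and $v'\in V_{i'}$ the colour of $f_i(v)f_{i'}(v')$ in the template.

Let $K$ be an $h$-clique in this colouring of $G\cup G(n,p)$. Each non-empty set $f_i(K\cap V_i)$ contains an $h$-clique of weight at least $|K\cap V_i|$. The union of these cliques is an $h$-clique of the template, so $|K|<t_h$.
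\end{proof}

\subsubsection{The upper bound}

We first expose a large family of disjoint cliques, and then expose fresh edges on their vertices. This device goes back to work on vertex-Ramsey properties~\cite{kreuter,dmt}.

\begin{proof}[Proof of Theorem~\ref{thm:main} (upper bound)]
Put $y=\lambda_k(\bt)$, $m=\floor{2y}+1\ge2$ and $z=my-\binom m2$, so that
\begin{equation}\label{eq:yz}
y=\frac{m-1}2+\frac zm\qquad\text{and}\qquad0\le z<\frac m2 .
\end{equation}
Let $G$ have density at least $d$ and let $p=\omega(n^{-1/y})$. We may assume that $G(n,p)$ contains independent graphs $\Gamma_1,\Gamma_2\sim G(n,p')$, where $p'=\theta n^{-1/y}$ and $\theta\le\log n$ tends to infinity. Expose $\Gamma_1$. W.h.p.\ it contains a family $\mc K$ as in Lemma~\ref{lem:units}, and we fix one, with the corresponding $N$, $\gamma$ and $\mc U$.

For $0\le j\le m$, let $P_j$ be the set of $j$th entries of units. Thus $P_0=[n]$, while $|P_j|=N$ for $j\ge1$. Put $z_0=y$ and $z_j=z$ for $j\ge1$. Then $|P_j|(p')^{z_j}\to\infty$ for every $j$. Hence $p'=\omega(|P_j|^{-1/\mu(\bw)})$ whenever $\mu(\bw)\le z_j$.

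Call a weight \emph{small} if $w_h<t_h$ for all $h$. Fix $\eta\in(0,1)$, and put $\eta'=\eta/(k(m+1)t_1\cdots t_r)$, $T=(m+1)(t_1+\dots+t_r)$ and $\beta_0=\gamma r^{-k^2(m+1)^2}$. For $i=1,\dots,k$ in turn, put $\alpha_i=\beta_{i-1}/2$, let $c_i$ be the least of the constants $c$ that Lemma~\ref{lem:rich} gives for $\alpha_i$, $\eta'$ and the small weights, and put $\beta_i=\alpha_i^2c_i^T$. Now expose $\Gamma_2$. For large $n$, with probability at least $1-\eta$,
\begin{equation}\label{eq:rich}
\Gamma_2[P_j]\text{ is }(\bw,\alpha_i,c_i)\text{-rich for all $i$, $j$ and all small $\bw$ with }\mu(\bw)\le z_j .
\end{equation}
As $\eta$ is arbitrary, it suffices to deduce from~\eqref{eq:rich} that $G\cup\Gamma_1\cup\Gamma_2$ is $\bt$-Ramsey. Suppose not, and fix a colouring in which, for each $h$, there is no $h$-clique on $t_h$ vertices. We shall construct a $\bt$-free $k$-template of value greater than $y$, contrary to the definition of $y$.

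By the pigeonhole principle there are colours $\chi(i,j;i',j')$ and a set $\mc E_0\subseteq\mc U^k$ of at least $\beta_0|\mc U|^k$ joined tuples with the following property. In every member of $\mc E_0$, for $i\ne i'$, the edge from the $j$th entry of the $i$th unit to the $j'$th entry of the $i'$th unit has colour $\chi(i,j;i',j')$.

\begin{claim}\label{clm:build}
For $i=1,\dots,k$ there are a set $\mc E_i\subseteq\mc U^{k-i}$ of size at least $\beta_i|\mc U|^{k-i}$, and sets $Q_{i,j}\subseteq P_j$ and weights $\bw^{i,j}$ for $0\le j\le m$, such that
\begin{itemize}
\item[(a)] $\mu(\bw^{i,j})>z_j$, and for every $h$ the set $Q_{i,j}$ contains an $h$-clique on $w^{i,j}_h$ vertices;
\item[(b)] there is a unit $U_i$ whose $j$th entry lies in $Q_{i,j}$ for every $j$;
\item[(c)] for all $\bx\in\mc E_i$, all $j$ and all $v\in Q_{i,j}$, some unit $U$ with $j$th entry $v$ has $(U,\bx)\in\mc E_{i-1}$.
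\end{itemize}
Here $\mc U^0$ consists of the empty tuple.
\end{claim}

\begin{proof}
Suppose $\mc E_{i-1}$ has been found. For $\bx\in\mc U^{k-i}$, let $S(\bx)=\{U\in\mc U:(U,\bx)\in\mc E_{i-1}\}$, and let $S_j(\bx)$ be the set of $j$th entries of members of $S(\bx)$. At least $\alpha_i|\mc U|^{k-i}$ tuples $\bx$ have $|S(\bx)|\ge\alpha_i|\mc U|$. By averaging, there are a unit $U_i$ and a set $\mc Y$ of at least $\alpha_i^2|\mc U|^{k-i}$ of these tuples with $U_i\in S(\bx)$ for all $\bx\in\mc Y$. Each vertex of $P_j$ is the $j$th entry of equally many units, so $|S_j(\bx)|\ge\alpha_i|P_j|$ for all $\bx\in\mc Y$.

To begin, let $Q_{i,j}$ consist of the $j$th entry of $U_i$, and let $\bw^{i,j}=(1,\dots,1)$. We maintain two properties: $Q_{i,j}$ contains the cliques listed in (a), and $Q_{i,j}\subseteq S_j(\bx)$ for all $\bx\in\mc Y$. By the first property and the choice of the colouring, $\bw^{i,j}$ is always small.

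While $\mu(\bw^{i,j})\le z_j$ for some $j$, apply~\eqref{eq:rich} to the family $(S_j(\bx))_{\bx\in\mc Y}$. This gives a colour $h$ and an $h$-clique on $w^{i,j}_h+1$ vertices that lies in $S_j(\bx)$ for at least $c_i|\mc Y|$ tuples $\bx\in\mc Y$. Add this clique to $Q_{i,j}$, increase $w^{i,j}_h$ by one, and replace $\mc Y$ by the set of these tuples. The process stops after at most $T$ steps, and we let $\mc E_i$ be the final set $\mc Y$.
\end{proof}

Let $i<i'$, $v\in Q_{i,j}$ and $v'\in Q_{i',j'}$. Start with any member of $\mc E_k$ and apply (c) $k$ times, choosing $v'$ at stage $i'$ and $v$ at stage $i$. We obtain a member of $\mc E_0$ in which $v$ is the $j$th entry of the $i$th unit and $v'$ is the $j'$th entry of the $i'$th unit. Hence
\begin{equation}\label{eq:cross}
\text{all pairs between $Q_{i,j}$ and $Q_{i',j'}$ are edges of colour }\chi(i,j;i',j').
\end{equation}

For each $i$ we now choose a gadget $X_i$, and give each of its vertices an \emph{index} in $\{0,\dots,m\}$. If $\bw^{i,0}$ has two entries greater than $1$, let $X_i$ be of kind (A) with this weight, and give its vertex index $0$. Otherwise $\bw^{i,0}=\be_g(a)$ for some $g$ and $a$. Here $(a+1)/2>y$, so $a\ge m-1$. We use $g$ as the base colour and give $u$ index $0$. There are two cases.
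\begin{itemize}
\item If $w^{i,j}_h\ge2$ for some $j\ge1$ and $h\ne g$, let $X_i$ be of kind (B), where $x$ has weight $\bw^{i,j}$ and index $j$.
\item Otherwise, put $\ell=\max\{2,\floor{2z}+1\}\le m$. For $j\ge1$ we have $\bw^{i,j}=\be_g(a_j)$ with $(a_j+1)/2>z$, so $a_j\ge\ell-1$. Let $X_i$ be of kind (C), where $x_j$ has index $j$ and the clique $x_1\dots x_m$ is coloured like the copy of $K_m$ in the unit $U_i$.
\end{itemize}
By (a) and~\eqref{eq:yz}, in every case $X_i$ has value greater than $y$.

Form a template by giving colour $\chi(i,j;i',j')$ to the edge between a vertex of index $j$ in $X_i$ and a vertex of index $j'$ in $X_{i'}$. Take an $h$-clique of $X_i$ of weight $q$. By (a) if it is a single vertex, and by (b) otherwise, there is an $h$-clique on $q$ vertices in the union of the sets $Q_{i,j}$, as $j$ ranges over its indices. By~\eqref{eq:cross}, an $h$-clique of the template of weight $q$ therefore gives an $h$-clique on $q$ vertices in our colouring. So the template is $\bt$-free, which is the desired contradiction.
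\end{proof}

\subsection{Proof of Theorem~\ref{thm:K4}}

For the rest of this section $r=2$. A vertex of weight $(a,b)$ has \emph{red weight} $a$ and \emph{blue weight} $b$.

\begin{obs}\label{obs:core}
Let $t\ge s\ge3$, and consider a $(t,s)$-free template of value greater than $\frac{t-1}2+\frac zt$, where $z\ge0$. After swapping the colours if necessary when $s=t$, the following hold.
\begin{itemize}
\item[(a)] No gadget is of kind \textup{(O)}. In a gadget of kind \textup{(A)}, the red or the blue weight is at least $t-2$.
\item[(b)] Each gadget of kind \textup{(B)} or \textup{(C)} has $m=t$, base colour red and value at most $t/2$. Its vertex $u$ is joined in blue to all other gadgets, and each of its other vertices has a weight $\bw$ with $\mu(\bw)>z$.
\item[(c)] Each gadget contains a blue clique of weight at least $2$, which we call its \emph{core}: its only vertex in kind \textup{(A)}, the vertex $x$ in kind \textup{(B)}, and a fixed blue edge in kind \textup{(C)}.
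\end{itemize}
\end{obs}

\begin{proof}
Part (a) holds because $\mu(a,b)\le(t-1)/2$ when $2\le a,b\le t-3$. A gadget of kind (B) or (C) has value at most $m/2$, so $m\ge t$, and the weight of $u$ then forces $m=t$. It follows that no edge at $u$ has the base colour. Hence all these gadgets have the same base colour, and it can be blue only if $s=t$. The last assertion of (b) follows from the formulae for the values. For (c), the copy of $K_t$ in a gadget of kind (C) cannot be entirely red.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K4}]
Put $q=\ceil{t/2}\ge3$ and $z=\mu(q-1,2)=m_2(K_q,K_3)$, so that $2\le z\le(q+1)/2<t/2$. By Theorem~\ref{thm:main} we must show that $\lambda_2(t,4)=\frac{t-1}2+\frac zt$.

Take two gadgets of kind (B), with $m=t$, base colour red and $\bw=(q-1,2)$. Join their vertices $x$ by a red edge, and colour the other three edges blue. Red cliques have weight at most $\max\{t-1,2q-2\}=t-1$, and blue cliques have weight at most $3$. This proves the lower bound.

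Now suppose that a $(t,4)$-free $2$-template has greater value, and apply Observation~\ref{obs:core}. All blue weights are at most $3$. A gadget of kind (A) has red weight at least $t-2$: the only other possibility is $t=5$ and weight $(2,3)$, but then its value is only $12/5=\frac{t-1}2+\frac zt$. So each gadget has a vertex of red weight at least $t-2$.

We claim that every vertex of a core has red weight at least $q$. In kind (A) this holds since $t-2\ge q$. Otherwise the weight $(a,b)$ of the vertex satisfies $\mu(a,b)>\mu(q-1,2)$, which gives $a\ge q$ if $b\le2$. If $b=3$, then $a\ge2$ because $\mu(1,3)=2$. A vertex of blue weight $3$ is joined in red to the whole of the other gadget, so we would obtain a red clique of weight at least $2+(t-2)$. This proves the claim.

As $2q\ge t$, no edge between the two cores is red. Their union is then a blue clique of weight at least $4$, a contradiction.
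\end{proof}

\subsection{Proof of Proposition~\ref{prop:values}}

In each part we first exhibit a template. We then suppose that some $(t,s)$-free template has greater value, and apply Observation~\ref{obs:core} to it.

\subsubsection{Part (i)}
Put $q=\ceil{s/k}\ge3$. Take $k$ gadgets of kind (A) and weight $(t-1,q-1)$, joined in blue.

A greater value exceeds $\mu(t-1,1)=t/2=\mu(t-2,t-2)$. So all gadgets are of kind (A), and each has red or blue weight $t-1$. By symmetry when $s=t$, we may assume that one has red weight $t-1$. It is joined in blue to all the others, so these cannot have blue weight $t-1$. Thus all red weights are $t-1$, all edges are blue, and all blue weights are at least $q$. This gives a blue clique of weight at least $kq\ge s$, a contradiction.\qed

\subsubsection{Part (ii)}
Take $k$ gadgets of kind (C), with $m=\ell=t-1$, base colour red and all edges red, and join them in blue.

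Given a template of greater value, let $I$ be the set of vertices of its gadgets of kind (A). Suppose first that no edge inside $I$ is red. Take $I$ together with the vertices $u$ of the other gadgets, and if $I=\emptyset$, replace one of these vertices $u$ by the core of its gadget. This is a blue clique of weight at least $k+1=s$, a contradiction.

So some edge inside $I$ is red. An end of such an edge has red weight at most $t-3$, and so has blue weight at least $t-2\ge s-2$. It is therefore joined in red to all the rest of $I$. It follows that $I$ is a red clique, so $4\le2|I|\le t-1$. One vertex of $I$ and the $k-|I|$ vertices $u$ form a blue clique, so $t-2+k-|I|\le s-1=k$. Hence $2(t-2)\le2|I|\le t-1$, which is impossible for $t\ge5$.\qed

\subsubsection{Part (iii)}
Put $q=\ceil{t/2}\ge6$ and $z=\mu(q-1,b^*)$, so that $q/2\le z\le(q+1)/2<t/2$. If $s=6$ and $t$ is odd, take the template from the proof of Theorem~\ref{thm:K4} and join to it, in blue, a gadget of kind (A) and weight $(t-1,2)$.

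In the other cases we use three gadgets with $m=t$ and base colour red. Two are of kind (B), with vertices $x$ and $x'$ of weight $(q-1,s-3)$. The third is of kind (C), with $\ell=t-q+1\ge2z$ and with $x_1x_2$ as its only blue edge. Between the gadgets, the edges $xx'$, $xx_1$ and $x'x_2$ are red and all others are blue. Red cliques have weight at most $t-1$. A blue clique has weight at most $(s-3)+1+1$ if it contains $x$ or $x'$, and at most $4$ otherwise.

Now consider a template of greater value. Each gadget has a vertex of red weight at least $t-2$, which we call \emph{heavy}. Since $\mu(1,5)=3\le z$, all red weights are at least $2$. So a heavy vertex is joined in blue to both other gadgets, and hence all blue weights are at most $s-3$. The weight $(a,b)$ of a core vertex satisfies $\mu(a,b)>z$. The three cores cannot form a blue clique, so some edge between two of them is red.

If $t$ is even, then $b\le b^*$ and so $a\ge q$ for all core vertices. This red edge then has weight at least $t$, a contradiction.

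If $t=2q-1$, then $a\ge q-1$ for all core vertices, as $\mu(q-2,3)\le q/2$. Moreover, $a=q-1$ forces $b=b^*+1=s-3$, and then the vertex is a whole core. So any red edge between cores joins two one-vertex cores of weight $(q-1,s-3)$. Let $xx'$ be such an edge. The vertex $x$, the third core and a heavy vertex in the gadget of $x'$ cannot form a blue clique, since its weight would be at least $s$. So the third core sends a red edge to $x$, and likewise to $x'$. It is thus a single vertex, and we have a red triangle of weight $3(q-1)\ge t$, a contradiction.\qed

\section{Concluding remarks and open problems}\label{sec:conclusion}

\motto{Every limit is a beginning as well as an ending.}{George Eliot, \emph{Middlemarch} (1872)}

Theorem~\ref{thm:main} determines every perturbed Ramsey threshold for cliques, but in general through a finite optimisation rather than a closed formula. Some such description is to be expected, since the thresholds determine the Ramsey numbers: $R(\bt)$ is the least $k$ for which the threshold is $0$. It would still be interesting to evaluate $\lambda_k(t,s)$ in further ranges. Natural cases are $(K_4,K_4)$ at all densities, and $s=2k$ with $t$ large.

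We have located the thresholds only in the sense of $o(\cdot)$ and $\omega(\cdot)$. For which $\bt$ and $k$ is it enough to take $p\ge Cn^{-1/\lambda_k(\bt)}$ with $C$ constant? This fails when $\lambda_k(\bt)=1/2$, as $G(n,Cn^{-2})$ has no edges with probability bounded away from zero. On the other hand, the proof in~\cite{dt} shows that it holds when $r=k=2$ and both cliques have at least five vertices.

Finally, the question of Krivelevich, Sudakov and Tetali remains open for general pairs of graphs; see~\cite{dt,hm} for the known cases. Our lower bound uses the fact that a proper colouring is injective on cliques, and we do not know whether finitely many gadgets suffice for other graphs.

\appendix

\section{Proofs of useful tools}\label{sec:app}

\motto{The little things are infinitely the most important.}{Sherlock Holmes, \emph{A Case of Identity} (1891)}

\subsection{Proof of Lemma~\ref{lem:sparse}}\label{sec:sparse}

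We use a first moment argument over growth sequences, of the type familiar from $0$-statements such as those in~\cite{lrv,kreuter,msss}. Given $y>0$, put $\phi(F)=y\,v(F)-e(F)$. An \emph{$L$-step} replaces a graph $F$ by $F\cup B\ne F$, where $B$ has at most $L$ vertices, at least one of them in $F$, and either
\begin{itemize}
\item $\phi(F\cup B)<\phi(F)$, in which case the step is \emph{strict}; or
\item $\phi(F\cup B)=\phi(F)$ and $B$ has exactly one vertex in $F$.
\end{itemize}
Every $L$-step adds an edge. The change in $\phi$ has finitely many possible values, so a strict step decreases $\phi$ by at least some $\delta=\delta(y,L)>0$.

\begin{lemma}\label{lem:growth}
Fix $y$ and $L$, and let $p=o(n^{-1/y})$. W.h.p.\ every subgraph $F$ of $G(n,p)$ that can be obtained from a single vertex by $L$-steps has $\phi(F)>0$.
\end{lemma}

\begin{proof}
If some sequence of steps reaches a graph with $\phi\le0$, stop it the first time that this happens. Suppose it then has $T$ steps, which add $B_1,\dots,B_T$. At most $J:=\ceil{y/\delta}$ of them are strict.

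We bound the number of isomorphism types of the final graph. Regard the initial vertex as introduced at step $0$. In each $B_i$ choose one old vertex as an anchor, and let the parent of $i$ be the step that introduced this anchor. This defines a rooted tree with $T$ edges, and there are at most $4^T$ such trees up to isomorphism. At each node we record a bounded amount of information: the graph $B_i$ with its vertices labelled from $[L]$, which of them are new, which is the anchor, and the label of the anchor in the parent. It remains to identify the other old vertices of the strict steps, which can be done in at most $(LT+1)^{LJ}$ ways. So there are at most $A^T$ types, for some $A=A(y,L)$.

Put $\eps=pn^{1/y}=o(1)$. The expected number of copies of each type $F$ is at most $n^{v(F)}p^{e(F)}=\eps^{e(F)}n^{\phi(F)/y}\le\eps^T$. The lemma follows, since $\sum_{T\ge1}(A\eps)^T=o(1)$.
\end{proof}

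\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
We have $\phi(K_m)=\ell/2\le y=\phi(K_1)$, with equality only if $\ell=m$. We describe two ways to enlarge a non-empty subgraph $F$ of $H$.

\emph{Move 1: add a copy $K$ of $K_m$ that meets $F$ and is not a subgraph of $F$.} This changes $\phi$ by $\phi(K_m)-\phi(K\cap F)$. If $K\cap F$ has $i$ vertices, then $\phi(K\cap F)\ge\phi(K_i)$, with strict inequality when $i=m$. As $\phi(K_i)$ is strictly concave in $i$, the change is at most $0$, and it equals $0$ only if $i=1$ and $\ell=m$. So Move 1 is an $m$-step.

A \emph{cluster} is a component of the union of all copies of $K_m$. It can be grown by Move 1 from any of its vertices or any of its copies of $K_m$, so it has $\phi\le\ell/2$. If $\ell<m$, then Move 1 is always strict, and so by Lemma~\ref{lem:growth} w.h.p.\ every cluster has at most $L_0$ vertices, for some constant $L_0$. The second move is used only when $\ell<m$ and Move 1 is unavailable, in which case $F$ contains every cluster that it meets.

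\emph{Move 2: add a copy $K$ of $K_\ell$ in $\Gamma[Z]$ that meets $F$ and is not a subgraph of $F$, together with the $j\ge0$ clusters that meet $K$ but not $F$.} If $j=0$, we add edges but no vertices, and $\phi$ decreases. If $j\ge1$, then $F$ and the new clusters partition $V(K)$ into $j+1\le\ell$ non-empty classes. Each class sends at least $\ell-1$ edges of $K$ to the others, and none of these edges lies in $F$ or in the new clusters. So $\phi$ changes by at most
\[
\frac{j\ell}2-\frac{(j+1)(\ell-1)}2=\frac{j+1-\ell}2\le0 .
\]
Equality requires $j+1=\ell$, and then $K$ has exactly one vertex in $F$. So Move 2 is an $(\ell+\ell L_0)$-step.

Starting from any non-empty connected subgraph $F$ of $H$, these moves lead to the component $H'$ of $H$ that contains $F$. Hence $\phi(F)\ge\phi(H')$. In particular $H'$ can be grown from a single vertex, so by Lemma~\ref{lem:growth} w.h.p.\ $\phi(H')>0$ for every component $H'$. As $\phi$ is additive over components, every non-empty subgraph $F$ of $H$ has $e(F)<y\,v(F)\le m\,v(F)/2$.
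\end{proof}

\subsection{Proof of Lemma~\ref{lem:rich}}\label{sec:rich}

Let $a\ge b$ be the two largest entries of $\bw$. After permuting the colours, it suffices to treat $\bw=(a,b,\dots,b)$. Richness is preserved by adding edges, so we take $p=CN^{-1/\mu}$, where $\mu=\mu(a,b)$ and $C\ge1$ is a constant. Write $\Gamma=G(N,p)$ and $C'=C^{\binom{a+1}2}$. A \emph{target} is a copy of $K_{a+1}$ in colour $1$ or of $K_{b+1}$ in another colour. In this subsection a graph is \emph{Ramsey} if each of its $r$-colourings has a target.

\subsubsection{The case $b=1$}

Here $N^ip^{\binom i2}\ge CN$ for $2\le i\le a+1$. For large $C$, Theorem~\ref{thm:janson} and a union bound show that w.h.p.\ every set of at least $\alpha N/2$ vertices contains a copy of $K_{a+1}$. Then every set of at least $\alpha N$ vertices contains at least $\alpha N/(2a+2)$ copies. By Markov's inequality, with probability at least $1-\eta/2$ there are at most $2C'N/\eta$ copies in all. By averaging, some copy lies in a proportion at least $\alpha\eta/(4(a+1)C')$ of the sets $S_\bx$. Either this copy has colour $1$, or it has an edge of another colour, as required.

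\subsubsection{An exponential bound for $b\ge2$}

From now on $b\ge2$. Put $M=N^{2-2/(b+2)}\ge N^{3/2}$, so that $N^{a+1}p^{\binom{a+1}2}=C'M$. When $a>b$ we need three preliminary remarks, which follow~\cite{kss,gnpsst} and the appendix of~\cite{dt}.

First, $\mu>(b+2)/2$, so the strictly concave function $i-\binom i2/\mu$ is larger at $2$ than at $a+1$. Hence there is $\delta>0$ such that
\begin{equation}\label{eq:balanced}
N^ip^{\binom i2}\ge MN^{2\delta}\qquad\text{for }2\le i\le a .
\end{equation}
Let $D$ be the set of edges of $\Gamma$ that lie in more than one copy of $K_{a+1}$. By~\eqref{eq:balanced}, the expected number of pairs of distinct copies sharing an edge is $O(MN^{-2\delta})$. So the decreasing event $\mc L=\{|D|\le MN^{-\delta}\}$ holds w.h.p.

Second, call a set $E$ of pairs \emph{viable} if $\Gamma$ has $|E|$ edge-disjoint copies of $K_{a+1}$, one through each pair of $E$. This is an increasing event, and by a union bound
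\begin{equation}\label{eq:viable}
\mathbb P(E\text{ is viable})\le\rho^{|E|},\qquad\text{where }\rho=N^{a-1}p^{\binom{a+1}2}=C'N^{-2/(b+2)} .
\end{equation}

Third, given a colouring of $\Gamma$, we define a \emph{reduced} colouring of $\Gamma-D$. The copies of $K_{a+1}$ in $\Gamma-D$ are edge-disjoint. In each copy that is not entirely of colour $1$, select one edge of another colour. The selected edges keep their colours, and all other edges receive colour $1$. Every set of selected edges is viable, and every target of the reduced colouring is a target of the original one.

We use the container theorem of Balogh, Morris and Samotij~\cite{bms} and of Saxton and Thomason~\cite{st} in the following form (see the appendix of~\cite{dt} for the deduction).

\begin{thm}[\cite{bms,st}]\label{thm:containers}
For $b\ge2$ and $\pi>0$ there is $A\in\mathbb N$ such that, for large $N$, there is a map $\psi$ from $A$-tuples of subsets of $E(K_N)$ to subgraphs of $K_N$ with the following property. For every $K_{b+1}$-free graph $F$ on $[N]$ there is an $A$-tuple $T$ of subsets of $E(F)$, each of size at most $AN^{2-2/(b+2)}$, such that $F\subseteq\psi(T)$ and $\psi(T)$ has at most $\pi N^{b+1}$ copies of $K_{b+1}$.
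\end{thm}

\begin{lemma}\label{lem:exp}
There are $C_0,\kappa_0>0$ such that, if $N$ is large and $p\ge C_0N^{-1/\mu}$, then $G(N,p)$ fails to be Ramsey with probability at most $\exp(-\kappa_0M)$.
\end{lemma}

For $a=b$ this is due to R\"odl and Ruci\'nski~\cite[Theorem 3]{rr95}, and for $r=2$ it is contained in~\cite{kss}. We give the container argument for $a>b$ and general $r$.

\begin{proof}
Let $a>b$. It suffices to prove the bound for $p=CN^{-1/\mu}$ with one large constant $C$. By Ramsey's theorem and averaging, there is $\pi>0$ such that every $(r+1)$-colouring of a large $K_N$ has more than $\pi N^{a+1}$ copies of $K_{a+1}$ in colour $1$, or more than $\pi N^{b+1}$ copies of $K_{b+1}$ in one of the colours $2,\dots,r$, or more than $\pi N^2$ edges of colour $r+1$. Take $A$ and $\psi$ from Theorem~\ref{thm:containers}, and put $A'=rA^2$.

Suppose that $\mc L$ holds and that $\Gamma$ has a colouring with no target. Apply Theorem~\ref{thm:containers} to the colour classes $2,\dots,r$ of the reduced colouring, obtaining $T=(T_2,\dots,T_r)$. The union $E(T)$ of all the sets in $T$ is viable and has size at most $A'M$. Let $R(T,D)$ be the graph obtained from $K_N$ by deleting $D$ and the edges of $\psi(T_2),\dots,\psi(T_r)$. By the choice of $\pi$, it has more than $\pi N^{a+1}$ copies of $K_{a+1}$. None of these is in $\Gamma$, since such a copy would have colour $1$.

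Now fix $T$ and a set $D'$ of at most $MN^{-\delta}$ pairs for which $R(T,D')$ has that many copies. By Harris's inequality, \eqref{eq:balanced}, \eqref{eq:viable} and Theorem~\ref{thm:janson}, the probability that $E(T)$ is viable while $\Gamma$ contains none of these copies is at most $\rho^{|E(T)|}\exp(-\kappa C'M)$, where $\kappa>0$ does not depend on $C$. There are $\exp(o(M))$ choices for $D'$. A set of $j$ pairs equals $E(T)$ for at most $2^{rAj}$ choices of $T$. So, once $C'\ge A'$,
\[
\sum_T\rho^{|E(T)|}\le\sum_{j\le A'M}\binom{N^2}j\bigl(2^{rA}\rho\bigr)^j\le(A'M+1)\left(\frac{e\,2^{rA}C'}{A'}\right)^{A'M}.
\]
For large $C$, the probability that $\mc L$ holds and $\Gamma$ is not Ramsey is therefore at most $\exp(-2M)$. Both events are decreasing and $\mathbb P(\mc L)\ge1/2$, so by Harris's inequality $\Gamma$ fails to be Ramsey with probability at most $2\exp(-2M)$. (This last step is taken from~\cite{kss}.)
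\end{proof}

\subsubsection{Completing the proof}

Put $C=\max\{1,2C_0\alpha^{-1/\mu}\}$ and $\eps=\kappa_0\alpha^2/2$. Let $\mc B$ be the event that, for some set $S$ of at least $\alpha N$ vertices, $\Gamma[S]$ can be made non-Ramsey by deleting at most $\eps M$ edges. We bound $\mathbb P(\mc B)$ as in the robustness lemma of~\cite{rr95}. Keep each edge of $\Gamma$ independently with probability $1/2$, obtaining $G(N,p/2)$. If $\mc B$ holds, then with probability at least $2^{-\eps M}$ the result has a non-Ramsey induced subgraph on at least $\alpha N$ vertices. By Lemma~\ref{lem:exp} and a union bound,
\[
\mathbb P(\mc B)\le2^{\eps M}\cdot2^N\exp(-\kappa_0\alpha^2M)=o(1).
\]

If $a=b$, put $D=\emptyset$ and let each colouring be its own reduced colouring. Then every target is one of the copies of $K_{a+1}$ in $\Gamma$, whose expected number is $O(M)$. If $a>b$, every target of a reduced colouring is a copy of $K_{a+1}$ or a viable copy of $K_{b+1}$. By~\eqref{eq:viable}, the expected number of these is at most $C'M+N^{b+1}\rho^{\binom{b+1}2}=O(M)$. So there is a constant $A''\ge1$ such that, for large $N$, with probability at least $1-\eta$ all of the following hold: $\mc B$ fails, $|D|\le\eps M/2$, and every reduced colouring has at most $A''M$ targets.

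We show that $\Gamma$ is then $(\bw,\alpha,c)$-rich with $c=\min\{1,\eps\}/(2A'')$. Take a colouring and a family $(S_\bx)_{\bx\in\mc Y}$, and suppose that each target lies in fewer than $c|\mc Y|$ of the sets. By averaging, some $S_\bx$ contains at most $cA''M\le\eps M/2$ targets of the reduced colouring. Delete $D$ and one edge from each of these targets. We have deleted at most $\eps M$ edges, and what remains of $\Gamma[S_\bx]$ has a colouring with no target. So $\mc B$ holds, a contradiction.\qed

\end{document}
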